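\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\car}{\operatorname{carriers}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Determination of Particle Families from Reaction Data\\ with Any Number of Unknown Charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schulte and Drew proved that reaction data determine particle families if one further conserved quantity is given, there are at least three families, and every family has charged and neutral members. We treat arbitrary reaction data, with no quantity given. If the data admit at most $k$ disjoint families and conserve $k+d$ independent quantities, then at least $k-2d$ families are common to all classifications with $k$ families. This bound is sharp. We also find a sharp threshold for all $k$ families to be determined. An exact algorithm finds the families, and decides which of them are determined, in time $2^{O(d)}$ times a polynomial. Under the Exponential Time Hypothesis the order of this exponent is optimal.
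\end{abstract}

\section{Introduction: Automated Search for Particle Families}

A set of observed reactions fixes a linear space of conserved quantities, but it does not fix a basis of that space. Physicists prefer quantities such as baryon number and the lepton numbers, which sort particles into disjoint \emph{families}. This preference does not always select one answer. Table~\ref{table:beta} shows that beta decay, taken alone, supports three different classifications of its four particles. We ask how much of a classification is forced by the data, and how to compute that part.

\begin{table}[htbp]\centering
\begin{tabular}{|c|l|r|r|r|r|}
\hline
Classification & Quantity & $\mathrm n$ & $\mathrm p$ & $e^-$ & $\overline\nu_e$\\ \hline
$\{\mathrm n,\mathrm p\},\ \{e^-,\overline\nu_e\}$ & $\vec B$ & 1 & 1 & 0 & 0\\
 & $\vec L$ & 0 & 0 & 1 & $-1$\\ \hline
$\{\mathrm p,e^-\},\ \{\mathrm n,\overline\nu_e\}$ & $\vec C$ & 0 & 1 & $-1$ & 0\\
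 & $\vec B-\vec L-\vec C$ & 1 & 0 & 0 & 1\\ \hline
$\{\mathrm p,\overline\nu_e\},\ \{\mathrm n,e^-\}$ & $\vec C+\vec L$ & 0 & 1 & 0 & $-1$\\
 & $\vec B-\vec C$ & 1 & 0 & 1 & 0\\ \hline
\end{tabular}
\caption{Three Classifications for $\mathrm n\to\mathrm p+e^-+\overline\nu_e$ ($\vec C$ = Charge, $\vec B$ = Baryon\#, $\vec L$ = Lepton\#)}\label{table:beta}
\end{table}

Schulte and Drew \cite{SD06} showed that frequent decays determine the baryon, electron, muon and tau families \textbf{\{BEMT\}} once electric charge $\vec C$ is given. Their general theorem allows one quantity besides the family numbers. It requires at least three families, each containing both carriers and noncarriers of that quantity. Later papers develop the argument and the search procedure \cite{S08,SD10} and add hidden particles \cite{S09}. The case of one extra quantity also arises in bi-factor analysis, where Qiao, Chen and Ying give sufficient conditions that do not require the quantity to be known \cite{QCY24}. They extend these to factors with nested supports \cite{QCY25}. In this paper the number $d$ of extra quantities is arbitrary, and nothing is assumed about their values or supports.

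The problem of finding the largest number $k$ of families is that of packing disjoint circuits in a linear matroid. It is NP-complete even to decide whether $k\ge2$ \cite{BK15}. Two special cases have been studied with $d$ as a parameter: edge-disjoint cycles in a graph \cite{HRRR10}, and independent sets in a graph, where $d$ is the vertex cover number. The persistence theorems for independent sets \cite{NT75,HHS82,BGL02} are the model for our approach. To our knowledge the following results for general reaction data are new.

\begin{enumerate}
\item \emph{For any set of reactions,} all but at most $2d$ families are the same in every classification with $k$ families. The bound $2d$ is attained.
\item All families are determined if $d+2$ of them are \emph{full}, a rank condition defined below. With $d+1$ full families there is exactly one type of exception. For $d=1$ this yields a necessary and sufficient condition, which implies the theorem of \cite{SD06}.
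\item All but at most $8d$ families can be found in polynomial time, with a guarantee that they are determined. The whole problem can be solved in time $2^{O(d)}$ times a polynomial, and there is a matching conditional lower bound.
\end{enumerate}

Section~\ref{sec:results} states the theorems and the algorithm and applies them to the standard particles, with and without neutrino oscillation. Section~\ref{sec:summary} is a summary. The proofs are in Section~\ref{sec:proofs}.

\section{Algorithm and Results}\label{sec:results}

We use the vector representation of \cite{SD06}. There are $n$ particles. A reaction is the integer $n$-vector of their net occurrences, and a quantity $\vec v$ is an $n$-vector assigning the value $\vec v(i)$ to particle $i$. The quantities conserved in a set $R$ of reactions form the space $V=R^\perp$. We work over the rationals, so every subspace arises in this way. Theorems~\ref{thm:main}, \ref{thm:criterion} and~\ref{thm:full} hold over the reals with the same proofs.

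Particle $i$ \emph{carries} $\vec v$ if $\vec v(i)\neq0$. For a set $S$ of quantities, $\car(S)$ is the set of particles that carry some member of $S$. A \emph{family set} is a set of nonzero quantities in $V$ with pairwise disjoint sets of carriers, and these sets are its \emph{families}. A \emph{multiple} of a family set is obtained by rescaling its members by nonzero factors. A family set of the largest possible size is \emph{maximum}. Throughout,
\[
k=\text{the size of a maximum family set},\qquad d=\dim V-k .
\]
Family sets are linearly independent. So $d\ge0$ is the least number of extra quantities, or \emph{charges}, that must be added to a family set to obtain a complete system of selection rules.

Call a quantity \emph{persistent} if every maximum family set contains a multiple of it. Its carriers then form a family in every optimal classification. Our main theorem makes no assumption about the reactions.

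\begin{theorem}\label{thm:main}
For any set of reactions, every maximum family set has at least $k-2d$ persistent members. For all integers $d\geq0$ and $k\ge 2d$ there is a set of reactions for which the number is exactly $k-2d$.
\end{theorem}

Thus the ambiguity in a classification is bounded in terms of the number of charges alone, however many particles and families there are. In Table~\ref{table:beta} we have $k=2$ and $d=1$, and no quantity is persistent.

The theorem rests on a test for persistence. For $S\subseteq V$ put
\[
S^\#=\{\vec v\in V \mid \vec v(i)=0\text{ for all } i\in\car(S)\},\qquad \rho(S)=\dim V-\dim S^\# .
\]
So $\rho(S)$ is the dimension of the restriction of $V$ to $\car(S)$. Given a family set $P$, define the \emph{excess} of a subset $Z\subseteq P$ by
\[
e(Z)=\rho(P)-\rho(P\setminus Z)-|Z| .
\]
In words, restrict $V$ to the particles classified by $P$, and consider the quantities that are confined to the families of $Z$. They form a space of dimension $|Z|+e(Z)$.

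\begin{theorem}\label{thm:criterion}
Let $P$ be any family set, not necessarily maximum. Suppose that
\begin{equation}\label{eq:criterion}
e(Z)\le\max(0,|Z|-2)\qquad\text{for all } Z\subseteq P .
\end{equation}
Then every member of $P$ is persistent. This remains true after any new particles and reactions are added to the data, provided that the members of $P$, extended by zero, are still conserved.
\end{theorem}

We turn to the case in which no ambiguity remains. Say that a family set $B$ is \emph{determined} if every family set with at least $|B|$ members is a multiple of $B$. This is stronger than the uniqueness proved in \cite{SD06}, where a competing family set must complete the same given charge to a basis.

Let $c=\dim V-|B|$, and extend $B$ to a basis by any $c$ charges. Call $\vec v\in B$ \emph{full} if $\vec v$ and the $c$ charges are linearly independent on $\car(\vec v)$. Equivalently $\rho(\vec v)=c+1$, so the choice of charges does not matter. Say that the full families \emph{form a grid} if their particles can be placed in a $(c+1)\times(c+1)$ table and given nonzero weights $\vec s(i)$ in such a way that
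\begin{itemize}
\item the rows are the full families, and no cell is empty;
\item $V$ is spanned by the restrictions of $\vec s$ to the rows and to the columns, together with the members of $B$ that are not full.
\end{itemize}
Beta decay gives a $2\times2$ grid.

\begin{theorem}\label{thm:full}
Let $B$ be a family set with $c=\dim V-|B|\ge1$ and at least $c+1$ full members. Then $B$ is maximum, so that $c=d$. Moreover $B$ is determined if and only if its full families do not form a grid. In particular, $B$ is determined if it has at least $c+2$ full members.
\end{theorem}

Grids exist for every $c\ge1$: put one particle of weight $1$ in each cell, and let $V$ be the $(2c+1)$-dimensional span of the rows and columns. Hence the threshold $c+2$ is sharp for every number of charges. For one charge we obtain a complete answer.

\begin{corollary}\label{cor:one}
Let $B$ be a nonempty family set, and let $\vec q$ extend $B$ to a basis of $V$. Then $\vec v\in B$ is full exactly when the ratio $\vec q(i)/\vec v(i)$ is not constant on $\car(\vec v)$. The set $B$ is determined if and only if
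\begin{enumerate}
\item[(a)] at least three of its members are full, or
\item[(b)] exactly two are full, and either the ratio takes at least three values on one family, or $\vec q$ has a carrier outside all the families.
\end{enumerate}
\end{corollary}

A family with a charged and a neutral member is full, so case (a) contains the general theorem of \cite{SD06}. The first alternative in case (b) is close to Condition~2 of \cite{QCY24}, which is used there as a sufficient condition.

To illustrate, we take as given the computational finding of \cite{SD06} that \textbf{\{C;BEMT\}} is a basis of $V$ for their data set of $205$ reactions among $193$ particles. Write $\vec L=\vec E+\vec M+\vec T$.

\begin{corollary}\label{cor:sm}
For this data set the following hold.
\begin{enumerate}
\item[(a)] The family set \textbf{\{BEMT\}} is determined, without electric charge being given. Its members remain persistent under every extension of the data that conserves them and assigns them the value zero on new particles.
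\item[(b)] If the oscillations $\nu_e\to\nu_\mu$ and $\nu_\mu\to\nu_\tau$ are added, then the family set $\{\vec B,\vec L\}$ is determined.
\end{enumerate}
\end{corollary}

Part (a) allows a hidden sector with any number of conservation laws of its own. Part (b) has only two families, so it lies outside the theorem of \cite{SD06}.

It remains to find the families. The program of \cite{SD06} extends $\{\vec C\}$ to a basis with the least sum of absolute values. This objective can miss the families even when they are determined. For example, let $\vec v_1,\vec v_2,\vec v_3$ be the $0/1$ vectors of disjoint families of sizes $4,2,2$. Let $\vec q$ be $0$ on one member of each family and $1$ on the others, and let these four vectors span $V$. Then Corollary~\ref{cor:one}(a) applies, but replacing $\vec v_1$ by $\vec v_1-\vec q$ lowers the sum of absolute values by one.

Our algorithm works with ranks instead. A \emph{reduced basis} of a space is one in which each member has a \emph{pivot}, a particle on which it has value $1$ and all other members have value $0$. Gaussian elimination produces such a basis. The input is the set of reactions, and neither $k$ nor $d$ need be known.

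\begin{enumerate}
\item Compute a reduced basis $S$ of $V$. While some particle carries two or more members of $S$, delete from $S$ all the members that it carries.
\item Among the subsets $P\subseteq S$ that maximize $3|P|-2\rho(P)$, choose a smallest one.
\item Find a maximum family set of the space $P^\#$ by the search of Lemma~\ref{lem:search}, and return it together with $P$.
\end{enumerate}

\begin{theorem}\label{thm:alg}
For any set of reactions:
\begin{enumerate}
\item[(a)] Steps 1 and 2 take polynomial time. Every member of $P$ is persistent, $|P|\ge k-8d$, and $\dim P^\#\le 9d$.
\item[(b)] In time $2^{O(d)}$ times a polynomial, the algorithm returns a maximum family set and identifies its persistent members. In particular it decides whether the set is determined.
\item[(c)] If some maximum family set has at least $d+1$ full members, then a maximum family set can be found in polynomial time, however large $d$ is.
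\end{enumerate}
\end{theorem}

The exponential factor in (b) is unavoidable under a standard assumption.

\begin{theorem}\label{thm:hard}
Deciding whether a given family set is determined is coNP-complete, even if all reactions are two-body decays. Unless the Exponential Time Hypothesis fails, it cannot be decided in time $2^{o(d)}$ times a polynomial.
\end{theorem}

\section{Summary and Further Applications}\label{sec:summary}

We studied the determination of particle families when the data conserve any number $d$ of unknown charges. (1) At most $2d$ families can vary among the optimal classifications, and this bound is exact. (2) None can vary if $d+2$ families are full, and grids are the only exceptions when $d+1$ are full. (3) The families and the extent of their ambiguity can be computed exactly, at a cost that is exponential only in $d$.

The theorems use nothing about $V$ except that it is a subspace with distinguished coordinates. They therefore apply to the conservation laws of chemical reaction networks, and to the column space of a loading matrix with disjoint group factors and several general factors. They assume that $V$ is known exactly, and we have not implemented the algorithm. We leave open whether the constant $8$ in Theorem~\ref{thm:alg}(a) can be lowered to the constant $2$ of Theorem~\ref{thm:main}.

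\section{Methods and Proofs}\label{sec:proofs}

\subsection{Comparison of Two Family Sets}

We use two simple facts. First, a family set $P$ remains linearly independent when restricted to its carriers, so $\rho(P)\ge|P|$. Second, a member of a maximum family set \emph{does not split}: it is not the sum of two nonzero quantities in $V$ with disjoint carriers. Otherwise we could replace it by the two summands and obtain a larger family set.

\begin{lemma}\label{lem:exchange}
Let $P$ be a family set and $B'$ a maximum family set. Suppose that some member of $P$ has no multiple in $B'$. Then there are nonempty sets $Z\subseteq P$ and $T\subseteq B'$ such that
\begin{enumerate}
\item[(i)] $|T|\ge|Z|$ and $T\subseteq(P\setminus Z)^\#$;
\item[(ii)] if a relation $\sum_{\vec v\in Z}\alpha_{\vec v}\vec v=\sum_{\vec u\in T}\beta_{\vec u}\vec u$ holds on $\car(Z)$, then its coefficients are all zero or all nonzero, and consequently such relations form a space of dimension at most one;
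\item[(iii)] $e(Z)\ge\max(1,|T|-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\neq\emptyset$ consist of the members of $P$ with no multiple in $B'$. Let $X$ consist of the members of $B'$ that share a carrier with a member of $Y$. Then $(B'\setminus X)\cup Y$ is a family set. Since $B'$ is maximum, $|X|\ge|Y|$.

Form the bipartite graph on $Y$ and $X$ in which two quantities are adjacent if they share a carrier. Since $|X|\ge|Y|$, some connected component, with sides $Z\subseteq Y$ and $T\subseteq X$, has $|T|\ge|Z|$. Then $T$ is nonempty. So is $Z$, because every member of $X$ has a neighbor.

(i) Let $\vec u\in T$. It shares no carrier with a member of $Y\setminus Z$, by the definition of a component. If $\vec v\in P\setminus Y$, then $B'$ contains a multiple of $\vec v$. This multiple is not $\vec u$, since $\vec u$ shares a carrier with $Y$ and $\vec v$ does not. Hence $\vec u$ and $\vec v$ have disjoint carriers. So $\vec u\in(P\setminus Z)^\#$.

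(ii) Let $\vec v\in Z$ and $\vec u\in T$ share a carrier $i$. At $i$ the relation reads $\alpha_{\vec v}\vec v(i)=\beta_{\vec u}\vec u(i)$, so $\alpha_{\vec v}=0$ if and only if $\beta_{\vec u}=0$. By connectedness, if one coefficient vanishes then all do. A relation is therefore fixed by any one of its coefficients.

(iii) Let $W$ be the restriction of $(P\setminus Z)^\#$ to $\car(Z)$. The kernel of this restriction is $P^\#$, so
\[
\dim W=\rho(P)-\rho(P\setminus Z)=|Z|+e(Z).
\]
The space $W$ contains the restrictions of the members of $Z$ and, by (i), those of $T$. By (ii), $\dim W\ge|Z|+|T|-1$. Thus $e(Z)\ge|T|-1$.

Suppose that $e(Z)=0$. Then $T=\{\vec u\}$, $Z=\{\vec v\}$ and $\dim W=1$. So $\vec u$ agrees on $\car(\vec v)$ with $a\vec v$ for some $a\ne0$. The quantities $a\vec v$ and $\vec u-a\vec v$ have disjoint carriers. Since $\vec u$ does not split, $\vec u=a\vec v$, which contradicts $\vec v\in Y$. Hence $e(Z)\ge1$.
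\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If a member of $P$ is not persistent, then Lemma~\ref{lem:exchange} gives a set $Z$ with $e(Z)\ge\max(1,|Z|-1)$. This contradicts \eqref{eq:criterion}.

Now enlarge the data. A quantity conserved in the enlarged data, restricted to the old particles, is conserved in the old data. So the restriction of $V$ to $\car(P)$ can only shrink. The same holds for its subspace of quantities confined to $\car(Z)$, whose dimension is $|Z|+e(Z)$. Thus \eqref{eq:criterion} continues to hold.
\end{proof}

\subsection{Persistence of All but $2d$ Families}

Define the \emph{score} of a family set by $\sigma(P)=3|P|-2\rho(P)$. It plays the role that the difference between the size of an independent set and the size of its neighborhood plays for graphs \cite{LM11}.

\begin{lemma}\label{lem:score}
Let $S$ be a family set. Among its subsets of maximum score, let $P$ be a smallest one. Then every member of $P$ is persistent, and
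\[
\rho(P)\ \ge\ |P|\ \ge\ 3|S|-2\dim V .
\]
\end{lemma}

\begin{proof}
For nonempty $Z\subseteq P$, the choice of $P$ gives
\[
0<\sigma(P)-\sigma(P\setminus Z)=3|Z|-2\bigl(|Z|+e(Z)\bigr)=|Z|-2e(Z).
\]
So the integer $e(Z)$ is at most $(|Z|-1)/2$. For $|Z|\le2$ this gives $e(Z)\le0$, and for $|Z|\ge3$ it gives $e(Z)\le|Z|-2$. By Theorem~\ref{thm:criterion}, the members of $P$ are persistent. Since $\rho(P)\ge|P|$, we have $|P|\ge\sigma(P)\ge\sigma(S)\ge3|S|-2\dim V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:score} to a maximum family set. It has at least $3k-2(k+d)=k-2d$ persistent members.

For sharpness, take $d$ copies of beta decay on disjoint sets of four particles, and $k-2d$ further particles that occur in no reaction. Then $\dim V=3d+(k-2d)=k+d$. A member of a maximum family set does not split, so it is confined to one copy or to one further particle. Within a copy, every nonzero conserved quantity has at least two carriers. A copy therefore holds at most two families, and Table~\ref{table:beta} shows that it can hold two. So the maximum size is $k$, and each further particle forms a persistent family. No other family is persistent, because the classifications in Table~\ref{table:beta} have no family in common.
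\end{proof}

\subsection{Complete Determination}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
If $\vec v$ is full, then $\dim\{\vec v\}^\#=\dim V-c-1=|B|-1$. Hence
\begin{equation}\label{eq:full}
\{\vec v\}^\#=\spn(B\setminus\{\vec v\}).
\end{equation}
It follows that $B^\#=\{\vec 0\}$. So for $Z\subseteq B$ the excess is $e(Z)=\dim(B\setminus Z)^\#-|Z|$. We have $e(Z)\le c$, because $\rho(B\setminus Z)\ge|B|-|Z|$. If $Z$ omits a full member, then \eqref{eq:full} gives $(B\setminus Z)^\#=\spn Z$, so $e(Z)=0$.

If every maximum family set is a multiple of $B$, then $B$ is maximum and determined. Suppose instead that a maximum family set $B'$ is not a multiple of $B$. We show that the full families form a grid and that $|B'|\le|B|$.

Since $B^\#=\{\vec0\}$, no multiple of $B$ can be enlarged. So some member of $B$ has no multiple in $B'$. Take $Z$ and $T$ from Lemma~\ref{lem:exchange} with $P=B$. As $e(Z)\ge1$, the set $Z$ contains every full member. Therefore
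\[
c+1\le|Z|\le|T|\le e(Z)+1\le c+1 ,
\]
and equality holds throughout. Thus $Z$ is exactly the set of full members, and $U=(B\setminus Z)^\#$ has dimension $2c+1$.

The $2c+2$ members of $Z$ and $T$ lie in $U$, so they satisfy a nontrivial relation $\sum\alpha_{\vec v}\vec v=\sum\beta_{\vec u}\vec u$ on all particles. By Lemma~\ref{lem:exchange}(ii), it is unique up to scale and has no zero coefficient. So $Z\cup T$ spans $U$, and the common value $\vec s$ of the two sides satisfies
\[
\car(\vec s)=\car(Z)=\car(T).
\]
Take the families of $Z$ as rows and those of $T$ as columns. The restrictions of $\vec s$ to the rows and columns are the vectors $\alpha_{\vec v}\vec v$ and $\beta_{\vec u}\vec u$. The spaces $U$ and $\spn(B\setminus Z)$ have disjoint carriers, and their dimensions add up to $|B|+c$, so together they span $V$. The restriction of $V$ to one row is then spanned by the restrictions of $\vec s$ to the $c+1$ cells of that row. The row is full, so none of these cells is empty. Hence the full families form a grid.

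The members of $B'\setminus T$ vanish on $\car(T)=\car(Z)$. By \eqref{eq:full} they lie in $\spn(B\setminus Z)$. So $|B'|\le|T|+|B|-|Z|=|B|$, and $B$ is maximum.

Conversely, suppose that the full families form a grid. Replace the full members of $B$ by the restrictions of $\vec s$ to the columns. The result is a family set of the same size. It is not a multiple of $B$, since each column meets $c+1\ge2$ rows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
The description of the full members is the definition with $c=1$. If at least three are full, Theorem~\ref{thm:full} applies. Otherwise, subtract from $\vec q$ suitable multiples of the members that are not full. This gives a quantity $\vec q'\notin\spn B$ that vanishes on their families and agrees with $\vec q$ elsewhere.

If exactly one member of $B$ is full, replace it by $\vec q'$. If none is full, replace any member by $\vec q'$. In both cases we obtain a family set of the same size that is not a multiple of $B$.

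Suppose that exactly two members $\vec v,\vec w$ are full. If $B$ is not determined, their families form a $2\times2$ grid. Then every carrier of a quantity in $V$ lies in a family of $B$. On each cell all quantities in $V$ are proportional to $\vec s$, so the ratio takes at most two values on each family. Thus (b) fails. Conversely, suppose that (b) fails. Let the ratio take the values $a_1\ne a_2$ on $\car(\vec v)$ and $b_1\ne b_2$ on $\car(\vec w)$. Then
\[
\vec q'-a_1\vec v-b_1\vec w\qquad\text{and}\qquad \vec q'-a_2\vec v-b_2\vec w
\]
have disjoint carriers inside $\car(\{\vec v,\vec w\})$, and neither is in $\spn B$. They can replace $\vec v$ and $\vec w$, so $B$ is not determined.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sm}]
(a) The baryons include the proton and the neutron, and each lepton family includes a charged lepton and a neutrino. So all four families are full, and Corollary~\ref{cor:one}(a) applies. By the first paragraph of the proof of Theorem~\ref{thm:full}, the excess is $0$ on proper subsets of \textbf{\{BEMT\}} and at most $1$ on the whole set. So Theorem~\ref{thm:criterion} applies too.

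(b) A combination of \textbf{\{C;BEMT\}} is conserved in both oscillations exactly when $\vec E$, $\vec M$ and $\vec T$ have equal coefficients. Hence $\{\vec C,\vec B,\vec L\}$ is a basis of the new space. Both families are full, and $\pi^+$ carries $\vec C$ and belongs to neither. Corollary~\ref{cor:one}(b) applies.
\end{proof}

\subsection{Analysis of the Algorithm}

For a subspace $U\subseteq V$, let $k(U)$ be the largest size of a family set in $U$, and let $d(U)=\dim U-k(U)\ge0$.

\begin{lemma}\label{lem:greedy}
Step 1 ends with a family set $S$ such that $|S|\ge\dim V-3d$.
\end{lemma}

\begin{proof}
The final set is a family set by the stopping rule. Consider one round, in which particle $i$ carries $t\ge2$ members of the current set. Let $U$ and $U'$ be the spans of the set before and after the round. Let $J$ consist of $i$ and the pivots of the $t$ deleted members. A pivot carries only one member, so $|J|=t+1$.

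Expand a quantity $\vec u\in U\setminus U'$ in the current set. If two deleted members have nonzero coefficients, then both of their pivots carry $\vec u$. If only one has, then its pivot and $i$ carry $\vec u$. In either case $\vec u$ has at least two carriers in $J$. So a family set in $U$ has at most $\lfloor(t+1)/2\rfloor$ members outside $U'$. Hence $k(U)\le k(U')+\lfloor(t+1)/2\rfloor$, and
\[
d(U)-d(U')\ \ge\ t-\lfloor(t+1)/2\rfloor\ =\ \lfloor t/2\rfloor\ \ge\ t/3 .
\]
Summing over the rounds shows that at most $3d$ members are deleted.
\end{proof}

The search in Step 3 branches in a way that lowers a dimension at each step. This device is familiar from algorithms that cover points by hyperplanes \cite{LM05}.

\begin{lemma}\label{lem:search}
Let $U$ be a space of dimension $m$. In time $16^m$ times a polynomial, one can find a maximum family set of $U$ and decide which of its members are persistent in $U$.
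\end{lemma}

\begin{proof}
For $A\subseteq U$ write $A^*=A^\#\cap U$. This operation reverses inclusions and satisfies $A\subseteq A^{**}$, so $A^{***}=A^*$. Call a subspace \emph{closed} if it has the form $A^*$. Equivalently, $X$ is closed if $X^{**}=X$. The space $U=\emptyset^*$ is closed, and so is the intersection of two closed subspaces.

We first list the closed subspaces. Build a binary tree of pairs $(X,Y)$ of subspaces, with root $(U,U)$. A pair is a leaf if $\car(X)$ and $\car(Y)$ are disjoint. Otherwise choose a common carrier $i$. One child is obtained by imposing the equation $\vec v(i)=0$ on $X$, and the other by imposing it on $Y$. Each step lowers $\dim X+\dim Y$ by one, so there are at most $4^m$ leaves.

Let $X_0$ be closed. At each particle, at least one of $X_0$ and $X_0^*$ vanishes. So we can descend from the root to a leaf while keeping $X_0\subseteq X$ and $X_0^*\subseteq Y$. At that leaf
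\[
X\subseteq Y^*\subseteq X_0^{**}=X_0 ,
\]
so $X=X_0$. Testing $X^{**}=X$ at each leaf therefore yields all closed subspaces, and there are at most $4^m$ of them.

For $\vec w\in U$ and closed $X$, let $k_{\vec w}(X)$ be the largest size of a family set in $X$ with no member in $\spn\{\vec w\}$. We claim that
\begin{equation}\label{eq:dp}
k_{\vec w}(X)=\max\bigl\{\,1+k_{\vec w}(X\cap Y^*)\ \bigm|\ Y\text{ closed},\ Y\subseteq X,\ Y\not\subseteq\spn\{\vec w\}\bigr\},
\end{equation}
where an empty maximum is $0$. The left side is at least the right, since any member of $Y$ outside $\spn\{\vec w\}$ can be added to a family set in $X\cap Y^*$. For the converse, let $\vec u$ belong to a family set that attains $k_{\vec w}(X)>0$, and put $Y=\{\vec u\}^{**}$. Then $\vec u\in Y\subseteq X^{**}=X$, and the other members of the set lie in $X\cap\{\vec u\}^*=X\cap Y^*$. This proves \eqref{eq:dp}.

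In \eqref{eq:dp} the space $X\cap Y^*$ is closed. It is smaller than $X$, since $Y\ne\{\vec0\}$ and $Y\cap Y^*=\{\vec0\}$. So we can evaluate \eqref{eq:dp} in order of increasing dimension, examining at most $16^m$ pairs $(X,Y)$. Taking $\vec w=\vec0$ and tracing back the maxima gives a maximum family set. A member $\vec w$ of this set is persistent in $U$ exactly when $k_{\vec w}(U)<k_{\vec0}(U)$.

Every subspace that occurs is obtained from $U$ by setting some coordinates to zero. It therefore has a basis of polynomial bit length, computable by Gaussian elimination, and we choose the members of the family set from these bases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
(a) Step 1 takes polynomial time. For $P\subseteq S$, the number $\rho(P)$ is the rank of the columns indexed by $\car(P)$ in a basis matrix of $V$. So $\rho$ is submodular on the subsets of the family set $S$. Step 2 amounts to minimizing the submodular function $|P|-(|S|+1)\sigma(P)$. An integer-valued submodular function with polynomially bounded values can be minimized in polynomial time, given an evaluation oracle \cite{GLS81}. By Lemmas~\ref{lem:score} and~\ref{lem:greedy}, the members of $P$ are persistent and
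\[
\rho(P)\ge|P|\ge3(\dim V-3d)-2\dim V=\dim V-9d=k-8d .
\]
Hence $\dim P^\#=\dim V-\rho(P)\le9d$.

(b) Since the members of $P$ are persistent, the maximum family sets of $V$ are exactly the unions of a multiple of $P$ with a maximum family set of $P^\#$. Apply Lemma~\ref{lem:search} with $U=P^\#$ and $m\le9d$. The resulting set is determined exactly when all its members are persistent.

(c) Let $B$ be a maximum family set with at least $d+1$ full members. Fix a reduced basis of $V$, which has $k+d$ pivots. Every nonzero quantity in $V$ is carried by a pivot, and the $k$ families of $B$ are disjoint. So at most $d$ families contain two or more pivots. Some full member $\vec v$ is therefore carried by exactly one pivot, which makes it a multiple of a member of the reduced basis.

By \eqref{eq:full}, the space $\{\vec v\}^\#$ is spanned by the family set $B\setminus\{\vec v\}$. The same count of pivots shows that each reduced basis of this space is a multiple of $B\setminus\{\vec v\}$. Now for each member $\vec w$ of the reduced basis of $V$, form the union of $\{\vec w\}$ and a reduced basis of $\{\vec w\}^\#$. One of these unions is a multiple of $B$. So the largest of them that is a family set is maximum.
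\end{proof}

\subsection{The Lower Bound}

Given a graph $H$, introduce a stable particle for each vertex. For each edge $xy$, introduce a particle $p_{xy}$ with the decay $p_{xy}\to x+y$. A conserved quantity takes arbitrary values on the stable particles and satisfies $\vec v(p_{xy})=\vec v(x)+\vec v(y)$.

Two conserved quantities have disjoint carriers if and only if their sets of stable carriers are disjoint and no edge joins these two sets. Indeed, if the sets are disjoint and an edge $xy$ joins them, then $p_{xy}$ carries both quantities. In the other direction, $p_{xy}$ carries a quantity only if $x$ or $y$ does.

Thus $k$ is the independence number of $H$, and $d$ is its vertex cover number. For graphs it is known that at least $k-d$ vertices lie in every maximum independent set \cite{BGL02,LM11}. Table~\ref{table:beta} shows that this bound does not extend to general reaction data.

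\begin{proof}[Proof of Theorem~\ref{thm:hard}]
A family set $B$ fails to be determined exactly when there are at least $|B|$ disjoint sets of particles with the following property: the space of conserved quantities confined to each set is nonzero, and one of these spaces is not of the form $\spn\{\vec v\}$ with $\vec v\in B$. This property can be checked in polynomial time, so the problem is in coNP.

For hardness, let $G$ be a graph with $N\ge2$ vertices. Let $H$ have a vertex $(j,a)$ for each vertex $j$ of $G$ and each color $a\in\{0,1,2,3\}$. Join
\begin{itemize}
\item $(j,a)$ and $(j,b)$ whenever $a\ne b$;
\item $(j,a)$ and $(l,a)$ whenever $jl$ is an edge of $G$ and $a\ne0$;
\item $(j,0)$ and $(l,a)$ whenever $j\ne l$ and $a\ne0$.
\end{itemize}
Take the decays associated with $H$, so that $\dim V=4N$. By the first rule, two members of a family set cannot have stable carriers over the same vertex $j$. Hence $k\le N$. Let $B$ contain, for each $j$, a quantity whose only stable carrier is $(j,0)$. This is a family set, so $k=N$ and $d=3N$.

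In any family set of size $N$, each vertex $j$ has exactly one member, whose stable carriers give a nonempty set of colors for $j$. Suppose that one member uses color $0$. By the third rule all the others use only color $0$, and then so does the first. The family set is then a multiple of $B$. If no member uses color $0$, choosing one color from each member gives a proper $3$-coloring of $G$, by the second rule. Conversely, a proper $3$-coloring gives a family set of size $N$ that is not a multiple of $B$.

So $B$ is determined if and only if $G$ is not $3$-colorable. The $3$-coloring problem is NP-complete, and it has no $2^{o(N)}$-time algorithm unless the Exponential Time Hypothesis fails \cite{IPZ01}. Since $d=3N$, both claims follow.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BK15} A.~Bern\'ath and Z.~Kir\'aly. On the tractability of some natural packing, covering and partitioning problems. \emph{Discrete Applied Mathematics}, 180:25--35, 2015. arXiv:1407.4999.

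\bibitem{BGL02} E.~Boros, M.~C. Golumbic, and V.~E. Levit. On the number of vertices belonging to all maximum stable sets of a graph. \emph{Discrete Applied Mathematics}, 124:17--25, 2002.

\bibitem{GLS81} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. The ellipsoid method and its consequences in combinatorial optimization. \emph{Combinatorica}, 1:169--197, 1981.

\bibitem{HHS82} P.~L. Hammer, P.~Hansen, and B.~Simeone. Vertices belonging to all or to no maximum stable sets of a graph. \emph{SIAM Journal on Algebraic and Discrete Methods}, 3:511--522, 1982.

\bibitem{HRRR10} J.~Harant, D.~Rautenbach, P.~Recht, and F.~Regen. Packing edge-disjoint cycles in graphs and the cyclomatic number. \emph{Discrete Mathematics}, 310:1456--1462, 2010.

\bibitem{IPZ01} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{Journal of Computer and System Sciences}, 63:512--530, 2001.

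\bibitem{LM05} S.~Langerman and P.~Morin. Covering things with things. \emph{Discrete and Computational Geometry}, 33:717--729, 2005.

\bibitem{LM11} V.~E. Levit and E.~Mandrescu. Vertices belonging to all critical independent sets of a graph. arXiv:1102.0401, 2011.

\bibitem{NT75} G.~L. Nemhauser and L.~E. Trotter. Vertex packings: structural properties and algorithms. \emph{Mathematical Programming}, 8:232--248, 1975.

\bibitem{QCY24} J.~Qiao, Y.~Chen, and Z.~Ying. Exact exploratory bi-factor analysis: a constraint-based optimisation approach. arXiv:2409.00679, 2024.

\bibitem{QCY25} J.~Qiao, Y.~Chen, and Z.~Ying. Exploratory hierarchical factor analysis with an application to psychological measurement. arXiv:2505.09043, 2025.

\bibitem{S08} O.~Schulte. The co-discovery of conservation laws and particle families. \emph{Studies in History and Philosophy of Modern Physics}, 39:288--314, 2008.

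\bibitem{S09} O.~Schulte. Simultaneous discovery of conservation laws and hidden particles with Smith matrix decomposition. In \emph{Proceedings of IJCAI}, 2009.

\bibitem{SD06} O.~Schulte and M.~S. Drew. Algorithmic derivation of additive selection rules and particle families from reaction data. arXiv preprint, February 2006.

\bibitem{SD10} O.~Schulte and M.~S. Drew. Discovery of conservation laws via matrix search. In \emph{Proceedings of Discovery Science}, 2010.

\end{thebibliography}
\end{document}
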